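\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{THM}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\UU}{\mathbb U}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathfrak L}
\newcommand{\Sc}{\mathscr S}
\newcommand{\Dc}{\mathscr D}
\newcommand{\dd}{\mathbf d}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trdeg}{tr\,deg}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ad}{Ad}
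\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\title[Foliations and functions of few variables]{Integrating foliations with arbitrary functions of few variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study foliations on complex projective manifolds that can be integrated in closed form when every analytic function of $k$ variables is allowed. For $k=1$ and in any codimension, we prove that solutions of linear ordinary differential equations always suffice. For foliations with a large Galois groupoid, we prove that the least possible $k$ is the least dimension of a variety from which the foliation is pulled back.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Singer}, M. F. Singer proved that a polynomial vector field on $\C^2$ has a Liouvillian first integral exactly when its foliation is singularly transversely affine. G. Casale \cite{Casale06} found the corresponding description of transversely projective foliations. Such theorems start from a fixed list of admissible functions, so they leave open whether an equation could be integrated by inventing a new special function. Here no list is fixed: every analytic function of $k$ variables is regarded as known.

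For $k\ge1$, let $\Sc_k$ be the class of holomorphic germs, in any number of variables, obtained from polynomials and from \emph{arbitrary} germs in $k$ variables by finitely many compositions, implicit functions, and integrations of closed $1$-forms. In codimension one we can say exactly what this class achieves.

\begin{THM}\label{THM:codim1}
A codimension one foliation $\F$ on a projective manifold $X$ has a non-constant first integral in $\Sc_k$ if, and only if, one of the following conditions is satisfied.
\begin{enumerate}
\item The foliation $\F$ is singularly transversely affine.
\item The foliation $\F$ is the pull-back, under a dominant rational map, of a foliation on a projective manifold of dimension at most $k$.
\item On a generically finite cover $X'$ of $X$, the foliation $\F$ becomes the pull-back of a Riccati foliation under a rational map $X'\dashrightarrow B\times\mathbb P^1$ dominating $B$, where $\dim B\le k$.
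\end{enumerate}
\end{THM}

Thus a first order algebraic equation which cannot be solved by quadratures or reduced to a Riccati equation cannot be solved with any functions of one variable. The van der Pol equation is an example.

Our main result extends this to all codimensions, and so to all systems of algebraic ordinary differential equations. A germ in one variable is \emph{D-finite} if it satisfies a non-trivial linear differential equation with polynomial coefficients. Define $\Dc\subset\Sc_1$ in the same way as $\Sc_1$, starting from D-finite germs only.

\begin{THM}\label{THM:main}
Let $\F$ be a foliation, of any dimension and codimension, on a projective manifold. If $\F$ has $j$ independent first integrals in $\Sc_1$, then it has $j$ independent first integrals in $\Dc$.
\end{THM}

In particular, the Gamma function, the zeta function and individual Painlev\'e transcendents never produce first integrals beyond those already accessible through linear equations.

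The first step of the proof is a lower bound valid for every $k$. It involves the \emph{differential type} $\tau(\F)\in\{0,\dots,\codim\F\}$ of Malgrange's Galois groupoid \cite{Malgrange,CD}. Informally, the transverse part of this groupoid depends on arbitrary functions of $\tau(\F)$ variables. The bound holds in a larger class $\Sc_k^+$, in which one may also take a solution of any system of total differential equations, linear or not, in any number of variables.

\begin{THM}\label{THM:bound}
If a codimension $q$ foliation $\F$ on a projective manifold has $q$ independent first integrals in $\Sc_k^+$, then $k\ge\tau(\F)+1$.
\end{THM}

When the type is maximal we obtain the exact answer. Let $\ed(\F)$, the \emph{essential dimension} of $\F$, be the least dimension of a projective manifold from which $\F$ is pulled back under a dominant rational map. Call $\F$ \emph{primitive} if no generically finite pull-back of $\F$ is contained in a foliation of smaller positive codimension.

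\begin{THM}\label{THM:exact}
Let $\F$ be a foliation of codimension $q\ge1$ on a projective manifold, with $\tau(\F)=q$. The following assertions are equivalent.
\begin{enumerate}
\item The foliation $\F$ has $q$ independent first integrals in $\Sc_k$.
\item The foliation $\F$ has $q$ independent first integrals in $\Sc_k^+$.
\item The essential dimension of $\F$ is at most $k$.
\end{enumerate}
If $\F$ is primitive, they are also equivalent to the existence of a single non-constant first integral in $\Sc_k^+$.
\end{THM}

For instance, no non-constant first integral of the first Painlev\'e equation can be written with functions of two variables. Likewise, a very general polynomial vector field of degree at least $n+2$ on $\C^n$ cannot be integrated with functions of fewer than $n$ variables.

\begin{remark}
A conjecture of Cerveau and Lins Neto predicts that every codimension one foliation on a projective manifold is transversely projective or comes from a surface, see \cite{CLLPT} and \cite[Conjecture 1.2]{Barbosa}. We do not settle it. By Theorem \ref{THM:exact} and Lemma \ref{L:Casale}, it is equivalent to the assertion that every such foliation has a non-constant first integral in $\Sc_2^+$. We also do not determine the least $k$ when $0<\tau(\F)<q$.
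\end{remark}

Our starting point is the work of Barbosa and Pereira \cite{BP}, who derive transverse structures from the fact that an intersection of codimension one foliations is contained in a further one. A closed formula is an unlikely intersection of the same nature. The jets of a function of $k$ variables describe a leaf of a $k$-dimensional foliation, in general of infinite codimension. A formula for $f$ says that the intersection of the pull-backs of finitely many such foliations is contained in the foliation attached to $f$. To deal with infinite codimension we replace these foliations by ideals in a Lie algebra of derivations. Transversely parallelizable foliations, the main tool of \cite{BP}, return in the proof of Theorem \ref{THM:main}.

Questions about superpositions go back to Hilbert's thirteenth problem \cite{Hilbert}. The counting arguments of Hilbert and Ostrowski \cite{Ostrowski} treat functions that satisfy no algebraic differential equation, so they do not apply to first integrals. For later work on superpositions and partial differential equations, see \cite{Bel07,Stepanova,Bel26}. Katriel \cite{Katriel} proved that generic polynomial flows are not differentially algebraic in the initial values, which does not exclude formulas involving arbitrary functions. The use of derivations obeying the chain rule comes from Wilkie \cite{Wilkie}; see \cite{JK} for related work on integration in finite terms. Our description of the Galois algebra is close to those of \cite{Umemura,CS}, and the commutator argument is a form of Goursat's lemma, used for linear connections in \cite{BCFN}.

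\subsection*{Structure of the paper}
Section \ref{S:basic} fixes the definitions. Section \ref{S:derivations} attaches ideals of derivations to a closed formula, and Section \ref{S:algebraic} shows how one such ideal produces algebraic subvarieties inside the leaves. In Section \ref{S:Galois} we relate these ideals to the differential type and prove Theorem \ref{THM:bound}. Theorems \ref{THM:exact} and \ref{THM:main} are proved in Sections \ref{S:maximal} and \ref{S:zero}. Section \ref{S:codim1} contains the proof of Theorem \ref{THM:codim1}.

\section{Basic concepts}\label{S:basic}

\subsection{Foliations}
We follow the conventions of \cite{BP}. Foliations and transverse structures may be singular, and $\C(X/\F)$ is the field of rational first integrals of $\F$. Functions are \emph{independent} if their differentials are generically linearly independent. A \emph{complete system} of first integrals consists of $\codim\F$ independent ones.

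By \cite{Bonnet}, the Zariski closure of a very general leaf has codimension $\trdeg\C(X/\F)$, and no leaf has a closure of larger dimension.

By \cite[Lemma 2.4]{LPT}, there is a unique rational fibration $\pi:X\dashrightarrow B$ such that $\F=\pi^*\G$ and no positive-dimensional subvariety tangent to $\G$ passes through a very general point of $B$. Its fibers form the \emph{algebraic part} of $\F$. Consequently, if $X$ is covered by $d$-dimensional subvarieties tangent to $\F$, then the algebraic part has dimension at least $d$, and $\ed(\F)\le\dim X-d$.

We will also use that a differential field is linearly disjoint, over its constants, from the constants of any differential extension.

\subsection{Prolongations and differential type}
Let $q=\codim\F$. Over the regular locus of $\F$, let $P_s$ be the bundle of $s$-jets of submersions $\phi:(X,p)\to(\C^q,0)$ which are constant on the leaves. It is a principal bundle under the group $G_s$ of $s$-jets of automorphisms of $(\C^q,0)$. The jets of $\phi$ at the points of $\phi^{-1}(0)$ describe the leaves of a foliation $\F^{(s)}$ on $P_s$, of the same dimension as $\F$. Set
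\[
h(s)=\codim\F^{(s)}-\trdeg\C(P_s/\F^{(s)}).
\]
This is the dimension of the space of $s$-jets of transverse vector fields in the Lie algebra of the Galois groupoid. It is a polynomial in $s$ for large $s$, see Proposition \ref{P:growth}. We define $\tau(\F)$ as the degree of this polynomial, with $\tau(\F)=0$ when $h$ is bounded.

A foliation is \emph{transversely parallelizable} if its normal sheaf has a rational frame which is flat for Bott's partial connection.

\begin{lemma}\label{L:parallel}
Assume that $h(s+1)=h(s)$. Let $c$ be a transcendence basis of $\C(P_{s+1}/\F^{(s+1)})$ over $\C(P_s/\F^{(s)})$, and let $P$ be a component of a general fiber of $c$. Then $P\to P_s$ is dominant and generically finite, and the pull-back of $\F^{(s)}$ to $P$ is transversely parallelizable. The frame can be chosen invariant under every local symmetry of $\F$ whose prolongation preserves $c$.
\end{lemma}
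\begin{proof}
By hypothesis $c$ has $\dim P_{s+1}-\dim P_s$ elements. They are algebraically independent over $\C(P_s)$ by linear disjointness, which proves the first assertion.

A submersion $\phi$ as above identifies the local leaf space of $\F^{(s)}$ with the bundle of $s$-jets of coordinates on $\C^q$. The differential of this identification at $j^s_p\phi$ depends only on $j^{s+1}_p\phi$. So each point of $P_{s+1}$ determines, algebraically, a frame of the normal space of $\F^{(s)}$ at its image. These frames are flat along $\F^{(s+1)}$ and are permuted by the local symmetries of $\F$. It suffices to restrict them to $P$.
\end{proof}

\subsection{Classes of functions}
A \emph{class} is a collection $\mathscr C$ of holomorphic germs, at points of the spaces $\C^m$, which contains the polynomials and is stable under the following operations.
\begin{enumerate}
\item \emph{Composition.} If $g,b_1,\dots,b_m\in\mathscr C$, then $g(b_1,\dots,b_m)\in\mathscr C$ whenever it is defined.
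\item \emph{Implicit functions.} If $F(z,y(z))=0$, the components of $F$ are in $\mathscr C$, and $\partial F/\partial y$ is invertible at the base point, then the components of $y$ are in $\mathscr C$.
\item \emph{Quadratures.} If all the first partial derivatives of $g$ are in $\mathscr C$, then so is $g$.
\end{enumerate}
Then $\Sc_k$ is the smallest class containing all germs in at most $k$ variables, and $\Dc$ is the smallest class containing the D-finite germs in one variable. We let $\Sc_k^+$ be the smallest class that contains $\Sc_k$ and is stable under one more operation.
\begin{enumerate}
\setcounter{enumi}{3}
\item \emph{Total differential equations.} If $\partial y/\partial z_j=F_j(z,y)$ for every $j$, and the components of the $F_j$ are in $\mathscr C$, then so are the components of $y$.
\end{enumerate}
Integration with respect to only some of the variables is not among the operations.

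By induction on the construction, these three classes are stable under partial derivatives and small changes of the base point. They contain every algebraic function near a general point. On a projective manifold, we read germs in local coordinates given by rational functions. By (1) and (2) the choice of coordinates does not matter. In the statements of the Introduction, first integrals are germs at an unspecified point.

\section{Derivations and the chain rule}\label{S:derivations}

Let $X$ be a projective manifold of dimension $n$, put $K=\C(X)$, and choose $x_1,\dots,x_n\in K$ forming local coordinates at a point $p$. Let $\mathcal O$ be the ring of holomorphic germs at $p$, with the derivations $\partial_i=\partial/\partial x_i$. Let $\UU$ be the differential closure of its fraction field \cite{Kolchin}. The constants of $\UU$ are $\C$. A finite system of algebraic differential equations and inequations over $\UU$ has a solution in $\UU$ as soon as it has one in an extension.

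Set $\T=\bigoplus\UU\partial_i$. For $g\in\UU$, we write $dg\in\T^*$ for the map $v\mapsto v(g)$. Our main object is the complex Lie algebra
\[
\LL=\{\text{$K$-linear derivations of $\UU$ commuting with }\partial_1,\dots,\partial_n\}.
\]
It does not change if $K$ is replaced by a finite extension inside $\UU$. We refer to this as passing to a cover of $X$.

\subsection{Duality}
Let $R=\UU[\partial_1,\dots,\partial_n]$ be the ring of linear differential operators. Let $\Omega=\Omega_{\UU/K}$ be the space of K\"ahler differentials, with universal derivation $\dd$. The rule $\partial_i(a\,\dd b)=\partial_ia\,\dd b+a\,\dd\partial_ib$ makes it an $R$-module, and $\LL=\Hom_R(\Omega,\UU)$.

\begin{lemma}\label{L:duality}
The $R$-module $\UU$ is injective, and homomorphisms to $\UU$ separate the elements of every $R$-module. In particular, a submodule $N\subset\Omega$ is the common kernel of its annihilator $N^\perp\subset\LL$, and an element of $\UU$ killed by $\LL$ is algebraic over $K$.
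\end{lemma}
\begin{proof}
Let $M$ be an $R$-module containing a copy $\UU\cdot 1_M$ of $\UU$. Then $\Sym_{\UU}(M)/(1_M-1)$ is a differential domain containing $M$. Hence a finite system of linear differential equations and inequations which is solvable in $M$ is solvable in $\UU$. Since $R$ is Noetherian, this verifies Baer's criterion. Applied to $\UU\oplus Rm$ with $m\ne0$, it gives a non-zero homomorphism $Rm\to\UU$, which extends to any larger module. Finally, $\dd g=0$ only if $g$ is algebraic over $K$.
\end{proof}

\subsection{The ideal attached to a set of variables}
Let $u=(u_1,\dots,u_m)$ be elements of $\UU$ with independent differentials, and write $|u|=m$. Let $\Lambda_u\subset\T^*$ be the span of the $du_a$, and let
\[
\UU_u=\{g\in\UU\,;\,dg\in\Lambda_u\}
\]
be the field of functions of $u$. For $g\in\UU_u$ write $dg=\sum g_a\,du_a$. If we complete $u$ to $n$ independent elements, the dual derivations commute. Therefore $g_a\in\UU_u$ and $g_{ab}=g_{ba}$.

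Let $N_u\subset\Omega$ be the span of the elements $\omega_u(g)=\dd g-\sum g_a\,\dd u_a$, with $g\in\UU_u$. The symmetry of $g_{ab}$ gives
\begin{equation}\label{E:contact}
\partial_i\,\omega_u(g)=\sum_a(\partial_iu_a)\,\omega_u(g_a),
\end{equation}
so $N_u$ is a submodule. We put $\LL_u=N_u^\perp$. A $K$-derivation of $\UU$ vanishes on $N_u$ exactly when it agrees on $\UU_u$ with an element of $\T$. In particular, $\Lambda_u\subset\Lambda_{u'}$ implies $\LL_{u'}\subset\LL_u$.

\begin{lemma}\label{L:ideal}
The subspace $\LL_u$ is an ideal of $\LL$.
\end{lemma}
\begin{proof}
For $\delta\in\LL$ and $g\in\UU_u$, put $\delta^ug=\delta g-\sum g_a\,\delta u_a$. By (\ref{E:contact}), we have $\delta^ug\in\UU_u$ and $(\delta^ug)_a=\delta^u(g_a)$. For $\delta,\varepsilon\in\LL$ we get
\[
\delta\varepsilon g=\delta^u\varepsilon^ug+\sum_ag_a\,\delta\varepsilon u_a
+\sum_a\bigl(\varepsilon^u(g_a)\,\delta u_a+\delta^u(g_a)\,\varepsilon u_a\bigr)
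+\sum_{a,b}g_{ab}\,\delta u_b\,\varepsilon u_a .
\]
The last two sums are symmetric in $\delta$ and $\varepsilon$. Hence $\delta\mapsto\delta^u$ is a morphism of Lie algebras, and $\LL_u$ is its kernel.
\end{proof}

\subsection{Closed formulas}
A \emph{$k$-ideal} is a finite intersection of ideals $\LL_u$ with $|u|\le k$. We say that $g\in\UU$ is \emph{weakly $k$-reducible} if $\dim_\C\mathfrak b g<\infty$ for some $k$-ideal $\mathfrak b$. We say that $g$ is \emph{$k$-reducible} if, in addition, $\mathfrak b$ can be chosen so that a term $\mathfrak b^{(l)}$ of its derived series kills $g$.

\begin{prop}\label{P:chain}
An element of $\mathcal O$ belonging to $\Sc_k^+$ is weakly $k$-reducible. An element of $\mathcal O$ belonging to $\Sc_k$ is $k$-reducible.
\end{prop}
\begin{proof}
Let $z\in\mathcal O^m$, and let $g$ be a germ at $z(p)$ with partial derivatives $g_j$. The failure of the chain rule is measured by the linear map
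\[
e_{g,z}:\LL\to\UU,\qquad e_{g,z}(\delta)=\delta(g(z))-\sum_jg_j(z)\,\delta z_j .
\]
We prove the following two statements, for all $z$, by induction on the construction of $g$.
\begin{itemize}
\item If $g\in\Sc_k^+$, then $e_{g,z}$ vanishes on a subspace of finite codimension of a $k$-ideal.
\item If $g\in\Sc_k$, then $e_{g,z}$ vanishes on a term of the derived series of a $k$-ideal.
\end{itemize}
This suffices, since $e_{g,x}(\delta)=\delta g$. Observe that a finite intersection of subspaces of either kind contains a subspace of the same kind.

For a polynomial, $e_{g,z}=0$. If $m\le k$, let $u$ be a maximal independent subfamily of $z$. Then the $z_j$ and $g(z)$ lie in $\UU_u$. Elements of $\T$ obey the chain rule, so $e_{g,z}$ vanishes on $\LL_u$.

For compositions and implicit functions we use the identities
\[
e_{g\circ b,z}=e_{g,b(z)}+\sum_jg_j(b(z))\,e_{b_j,z},\qquad
0=e_{F,(z,y(z))}+\frac{\partial F}{\partial y}\,e_{y,z}.
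\]
For the other two operations we use the analogue of (\ref{E:contact}), namely
\begin{equation}\label{E:error}
\partial_i\,e_{g,z}=\sum_j(\partial_iz_j)\,e_{g_j,z}.
\end{equation}

Suppose that $y$ solves a system of total differential equations; this covers quadratures in $\Sc_k^+$. On the subspace where all the $e_{F_j,(z,y(z))}$ vanish, the vector $e=e_{y,z}(\delta)$ satisfies
\[
\partial_ie=\sum_j(\partial_iz_j)\frac{\partial F_j}{\partial y}\,e\qquad(1\le i\le n).
\]
The solutions of this linear system form a finite-dimensional complex vector space. So $e_{y,z}$ vanishes on a subspace of finite codimension.

Finally, suppose that all the $e_{g_j,z}$ vanish on $\mathfrak b^{(l)}$. By (\ref{E:error}), $e_{g,z}$ takes constant values on $\mathfrak b^{(l)}$. For $\delta,\varepsilon\in\mathfrak b^{(l)}$ it follows that
\[
\delta\varepsilon(g(z))=\sum_{i,j}g_{ij}(z)\,\delta z_i\,\varepsilon z_j+\sum_jg_j(z)\,\delta\varepsilon z_j .
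\]
The first sum is symmetric, so $e_{g,z}$ vanishes on $\mathfrak b^{(l+1)}$.
\end{proof}

\begin{remark}
The argument works equally well with formal power series, and it is the only place where closed formulas enter. Taking Taylor series, we see that nothing is gained in our theorems by allowing $C^\infty$ functions of $k$ real variables.
\end{remark}

\subsection{Reduction to complete systems}
An element of $\UU$ is a first integral of $\F$ if it is killed by the rational vector fields tangent to $\F$.

\begin{prop}\label{P:complete}
Suppose that $\F$ has $j$ independent $k$-reducible first integrals. Then, on a cover of $X$, it is contained in a foliation of codimension at least $j$ which has a complete system of $k$-reducible first integrals. The same holds for weakly $k$-reducible first integrals.
\end{prop}
\begin{proof}
The set of first integrals is stable under $\LL$, because $\LL$ commutes with rational vector fields. If $\mathfrak c$ is an ideal and $\delta\in\LL$, then $\mathfrak c\,\delta g\subset\delta(\mathfrak c g)+\mathfrak c g$. So both reducibility properties are also stable under $\LL$.

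Let $W\subset\T^*=\UU^n$ be the span of the differentials of all the first integrals with the property in question. Then $W$ is stable under $\LL$ acting on coordinates. Hence $\LL$ kills the entries of the reduced echelon basis of $W$, and they are algebraic over $K$ by Lemma \ref{L:duality}. Being spanned by exact forms, $W$ is integrable. It is the conormal space of the required foliation.
\end{proof}

\section{Algebraic subvarieties inside the leaves}\label{S:algebraic}

The variables $u$ occurring in a closed formula are transcendental in general. In this section we replace them by algebraic ones.

\subsection{Foliations}

\begin{lemma}\label{L:tangent}
If $\LL_u$ kills $g\in\UU$, then every derivation $D$ of $\UU$ over $\UU_u$ satisfies
\[
Dg=\sum_i(\partial_ig)\,Dx_i .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{L:duality}, $\dd g\in N_u$. The $K$-derivation $D-\sum(Dx_i)\partial_i$ agrees on $\UU_u$ with an element of $\T$. It therefore vanishes on $N_u$, and kills $g$.
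\end{proof}

\begin{prop}\label{P:algebraic}
Let $f$ be a complete system of first integrals of $\F$. If the components of $f$ lie in $\UU_u$ and are killed by $\LL_u$, then $\ed(\F)\le|u|$.
\end{prop}
\begin{proof}
The inclusion $K\subset\UU$ is a point of $X(\UU)$. Let $V$ be the smallest subvariety defined over $\UU_u$ that contains it. The tangent space of $V$ at this point consists of the vectors $(Dx_i)$, where $D$ is a derivation of $\UU$ over $\UU_u$. The elements of $\T$ that kill $u$ are such derivations, so $\dim V\ge n-|u|$.

Lemma \ref{L:tangent} gives $\sum(\partial_if)\,Dx_i=Df=0$, so $V$ is tangent to $\F$. Now $V$ is defined over a finitely generated extension of $\C$, and it lies in no proper subvariety of $X$ defined over $\C$. It therefore spreads out to a covering family of subvarieties of $X$ which are tangent to $\F$ and have dimension at least $n-|u|$.
\end{proof}

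\subsection{Linear systems}
Let $Y\in\GL_m(\UU)$ satisfy $dY=AY$, where $A$ is a matrix of rational $1$-forms. We use the basic facts of Picard--Vessiot theory from \cite[Chapter 1 and Appendix D]{vdPS}. The map
\[
\lambda:\LL\to\mathfrak{gl}_m(\C),\qquad\lambda(\delta)=Y^{-1}\delta Y,
\]
is a morphism of Lie algebras. Its image is the Lie algebra of the Galois group of $K(Y)/K$. Indeed, that Lie algebra consists of the $K$-derivations of $K(Y)$ commuting with the $\partial_i$, and these extend to $\UU$ by Lemma \ref{L:duality}.

\begin{prop}\label{P:linear}
Assume that $\lambda(\LL)$ is simple, and that $\lambda(\mathfrak b^{(l)})\ne\lambda(\LL)$ for some $k$-ideal $\mathfrak b$ and some $l$. Then, after passing to a cover, there is $H\in\GL_m(K)$ such that the system satisfied by $H^{-1}Y$ is a pull-back under a dominant rational map to a variety of dimension at most $k$.
\end{prop}
\begin{proof}
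Write $\mathfrak b=\LL_{u^1}\cap\dots\cap\LL_{u^r}$. By Lemma \ref{L:ideal}, $\mathfrak b$ contains the iterated bracket of these ideals. If each of them surjected onto $\lambda(\LL)$, then so would $\mathfrak b$ and $\mathfrak b^{(l)}$. Hence $\lambda(\LL_u)=0$ for some $u$ with $|u|\le k$.

Let $\mathcal H$ be the horizontal foliation of the system on $X\times\GL_m$. By Lemma \ref{L:tangent}, the smallest subvariety over $\UU_u$ containing the point $(x,Y)$ is tangent to $\mathcal H$. As above, it has dimension at least $n-k$. After spreading it out and applying right translations, we obtain a family of subvarieties tangent to $\mathcal H$ which covers $X\times\GL_m$. So the algebraic part $\mathcal A$ of $\mathcal H$ has dimension at least $n-k$.

By uniqueness, $\mathcal A$ is invariant under right translations. It is thus the horizontal lift of a foliation on $X$ with algebraic leaves, given by a map $\pi:X\dashrightarrow B$ with $\dim B\le k$. Choose $m^2$ rational first integrals of $\mathcal A$ which are algebraically independent over $\C(B)$. A general level set of them is a multisection over $X$ tangent to $\mathcal A$. On a cover, it gives a matrix $H$ with $dH=AH$ along the fibers of $\pi$.

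The flat connection form $H^{-1}AH-H^{-1}dH$ vanishes on these fibers. By flatness, its Lie derivative along them vanishes too. So it is the pull-back of a form on a cover of $B$.
\end{proof}

\begin{cor}\label{C:Dfinite}
Assume that $\mathfrak b^{(l)}$ kills $Y$ for some $1$-ideal $\mathfrak b$. Then, after passing to a cover, the differential field $K(Y)$ is isomorphic over $K$ to a field of meromorphic functions on an open subset of $X$, each of which belongs to $\Dc$ near a general point.
\end{cor}
\begin{proof}
We may assume that the Galois group is connected. Its simple adjoint quotients correspond to systems with fundamental matrices $Y_1,\dots,Y_r$ having entries in $K(Y)$. Proposition \ref{P:linear} gives $Y_i=H_iZ_i$, where $Z_i$ solves a linear system on an algebraic curve.

By uniqueness of Picard--Vessiot extensions, we can identify $K(Y)$ with the field generated by a holomorphic fundamental matrix. The entries of $Z_i$ are then D-finite functions of an algebraic function. The Galois group of $K(Y)$ over $K(Y_1,\dots,Y_r)$ has solvable identity component. So $K(Y)$ is obtained from this subfield by algebraic extensions, primitives of closed forms, and exponentials of such primitives.
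\end{proof}

\section{The Galois algebra}\label{S:Galois}

Let $\F$ have codimension $q$, and let $f\in\UU^q$ be a complete system of first integrals. Then $\UU_f$ is the field of all first integrals, and it is stable under $\LL$. Order the coordinates as $x=(t,y)$, with $y=(y_1,\dots,y_q)$ and $\partial f/\partial y$ invertible.

\subsection{Definition and growth}
Each $\delta\in\LL_f$ acts on $\UU_f$ as the vector field
\[
\rho(\delta)=\sum_a(\delta f_a)\frac{\partial}{\partial f_a}=\sum_b\xi_b\frac{\partial}{\partial y_b}\in\T ,
\]
where $\partial/\partial f_a$ refers to the coordinates $(t,f)$. The map $\rho$ is a morphism of Lie algebras. We call $\mathfrak g=\rho(\LL_f)$ the \emph{Galois algebra} of $\F$. Its elements are infinitesimal symmetries of $\F$ with coefficients in $\UU$. For $\xi\in\mathfrak g$, we denote by $\xi^{(s)}$ its natural prolongation to $P_s$.

For a submodule $N\subset\Omega$, let $\M_N$ be the submodule of $\Omega/(N_f+N)$ generated by $\dd f_1,\dots,\dd f_q$. Put $\M=\M_0$. Lemma \ref{L:duality} gives
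\begin{equation}\label{E:solutions}
\Hom_R(\M_N,\UU)=\rho(\LL_f\cap N^\perp).
\end{equation}
Let $\M^{\le s}\subset\M$ be the span of the $\dd\partial^\alpha f_a$ with $|\alpha|\le s$.

\begin{prop}\label{P:growth}
For every $s$ we have $\dim_{\UU}\M^{\le s}=h(s)$. Moreover, $\xi^{(s)}$ kills $\C(P_s/\F^{(s)})$ for every $\xi\in\mathfrak g$.
\end{prop}
\begin{proof}
The $\UU$-linear forms on $\Omega/N_f$ are the $K$-derivations $\delta$ of $\UU$, not necessarily in $\LL$, that agree on $\UU_f$ with some $\xi=\sum\xi_b\,\partial/\partial y_b$. The map $\delta\mapsto\delta-\xi$ is an isomorphism onto the space of derivations over $\UU_f(t)$. Put $K_s=K(\partial^\alpha f;\,1\le|\alpha|\le s)$. Then $\delta$ vanishes on $\M^{\le s}$ if, and only if, $\delta-\xi$ kills $K_s$. Therefore
\[
\dim\M^{\le s}=\trdeg(K_s\UU_f/\UU_f)-\dim\F .
\]

The derivatives of $f$ define a point $j^sf\in P_s(\UU)$. Let $\gamma$ be a generic point of $G_s$ over $\UU$. Extend the vector fields tangent to $\F$ to $\UU(\gamma)$ by letting them kill $\gamma$; their constants are then $\UU_f(\gamma)$. The point $\gamma\cdot j^sf$ embeds $\C(P_s)$ in $\UU(\gamma)$, compatibly with $\F^{(s)}$, and $\C(P_s)\UU_f(\gamma)=K_s\UU_f(\gamma)$. By linear disjointness,
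\[
\trdeg(K_s\UU_f/\UU_f)=\trdeg\bigl(\C(P_s)\big/\C(P_s/\F^{(s)})\bigr)=h(s)+\dim\F .
\]

Now let $\delta\in\LL_f$ and $\xi=\rho(\delta)$. We have
\[
(\xi-\delta)x=\xi(x),\qquad(\xi-\delta)\partial^\alpha f=\xi(\partial^\alpha f)-\partial^\alpha(\xi f),
\]
and these are the formulas defining $\xi^{(s)}$. Prolongations commute with $G_s$. So $\xi-\delta$, extended by zero on $\gamma$, acts on $\C(P_s)$ as $\xi^{(s)}$. It kills $\UU_f(\gamma)$, which contains $\C(P_s/\F^{(s)})$.
\end{proof}

\subsection{Characteristic varieties}
A finitely generated $R$-module $M$ has a characteristic variety $\Ch(M)\subset\T^*$, the support of the graded module of a good filtration. For $M\neq0$, its dimension is the degree of growth of the filtration. In a short exact sequence, the characteristic variety of the middle term is the union of the other two.

Rational vector fields tangent to $\F$ kill the $\dd f_a$, so $\Ch(\M_N)\subset\Lambda_f$. By Proposition \ref{P:growth}, $\dim\Ch(\M)=\tau(\F)$ unless $\M=0$. By (\ref{E:contact}), an element of $\T$ that kills $u$ also kills every $\omega_u(g)$. Consequently, if $M$ is a finitely generated subquotient of $N_{u^1}+\dots+N_{u^r}$, then
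\begin{equation}\label{E:char}
\Ch(M)\subset\Lambda_{u^1}\cup\dots\cup\Lambda_{u^r}.
\end{equation}

\subsection{Proof of Theorem \ref{THM:bound}}
By Proposition \ref{P:chain}, it is enough to prove the next statement.

\begin{prop}\label{P:bound}
If the components of $f$ are weakly $k$-reducible, then $\tau(\F)\le k-1$.
\end{prop}
\begin{proof}
There is a sum $N=N_{u^1}+\dots+N_{u^r}$, with $|u^i|\le k$, such that $\rho(\LL_f\cap N^\perp)$ is finite-dimensional. If $\Lambda_{u^i}\subset\Lambda_f$, then $\LL_f\subset\LL_{u^i}$ and we may discard $u^i$. We can thus assume that $\dim(\Lambda_{u^i}\cap\Lambda_f)\le k-1$ for every $i$.

By (\ref{E:solutions}) and Lemma \ref{L:duality}, $\M_N$ embeds in a finite power of $\UU$, so $\Ch(\M_N)\subset\{0\}$. The kernel of $\M\to\M_N$ is a subquotient of $N$. Then (\ref{E:char}) gives
\[
\Ch(\M)\subset\{0\}\cup\bigcup_i(\Lambda_{u^i}\cap\Lambda_f).\qedhere
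\]
\end{proof}

\section{Foliations of maximal type}\label{S:maximal}

We keep the notation of Section \ref{S:Galois} and assume that $\tau(\F)=q\ge1$. This means that $\Ch(\M)=\Lambda_f$.

\subsection{Adding one function at a time}

\begin{lemma}\label{L:step}
Let $N$ be a finite, possibly empty, sum of submodules $N_{u^i}$ such that $\Ch(\M_N)=\Lambda_f$. If $|u|<\ed(\F)$, then $\Ch(\M_{N+N_u})=\Lambda_f$.
\end{lemma}
\begin{proof}
We first show that $\rho(\LL_f\cap\LL_u)\ne0$. Otherwise $\M_{N_u}=0$, so $\M$ is a subquotient of $N_u$, and (\ref{E:char}) gives $\Lambda_f\subset\Lambda_u$. Then the components of $f$ lie in $\UU_u$, and $\LL_u\subset\LL_f$. It follows that $\LL_u$ kills $f$. This contradicts Proposition \ref{P:algebraic}.

Choose $\varepsilon\in\LL_f\cap\LL_u$ with $\eta=\rho(\varepsilon)=\sum\eta_a\,\partial/\partial f_a\ne0$. Suppose that $\Ch(\M_{N+N_u})$ has dimension less than $q$. The ring $\UU[\partial/\partial f_1,\dots,\partial/\partial f_q]$ has growth of degree $q$. So for each $a$ it contains a non-zero operator $Q_a$ which kills $\dd f_a$ in $\M_{N+N_u}$.

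Let $\delta\in\LL_f\cap N^\perp$. By Lemma \ref{L:ideal}, the bracket $[\varepsilon,\delta]$ lies in $\LL_f\cap N^\perp\cap\LL_u$. Hence
\[
0=Q_a\bigl([\varepsilon,\delta]f_a\bigr)
=Q_a\Bigl(\eta(\delta f_a)-\sum_b\frac{\partial\eta_a}{\partial f_b}\,\delta f_b\Bigr).
\]
Since this holds for every such $\delta$, Lemma \ref{L:duality} gives the relation
\[
Q_a\,\eta\cdot\dd f_a=\sum_bQ_a\cdot\frac{\partial\eta_a}{\partial f_b}\,\dd f_b\qquad\text{in }\M_N .
\]
The right-hand side has lower order than the left-hand side. So the product of the symbols of $\eta,Q_1,\dots,Q_q$ annihilates the graded module of $\M_N$. This product is a non-zero polynomial on $\Lambda_f$, contradicting $\Ch(\M_N)=\Lambda_f$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:exact}}
If $\F=\pi^*\G$ for a foliation $\G$ on a manifold of dimension at most $k$, we compose local first integrals of $\G$ with $\pi$. So (3) implies (1), and clearly (1) implies (2).

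Assume (2). By Proposition \ref{P:chain}, $\F$ has a complete system $f$ of weakly $k$-reducible first integrals. The same is true if $\F$ is primitive and has one non-constant first integral in $\Sc_k^+$, by Proposition \ref{P:complete}. As in the proof of Proposition \ref{P:bound}, we have $\Ch(\M_N)\subset\{0\}$ for some $N=\sum N_{u^i}$ with $|u^i|\le k$. If $k<\ed(\F)$, repeated use of Lemma \ref{L:step} gives $\Ch(\M_N)=\Lambda_f$, a contradiction. \qed

\begin{example}[Abel equations]
For $n\ge2$, consider the foliation on $\C^n$, with coordinates $(x,y,c_1,\dots,c_{n-2})$, defined by
\[
\frac{dy}{dx}=\frac{y^2}{x}+\frac{y^3}{x+1}+\sum_{a=1}^{n-2}\frac{c_a\,y}{x-a},\qquad\frac{dc_a}{dx}=0 .
\]
Here $q=n-1$. The $s$-jets at the origin of $y^2\partial_y$, $y^3\partial_y$ and the $c_ay\,\partial_y$ generate a nilpotent Lie algebra $\mathfrak n$. It contains $c^\alpha y^j\partial_y$ whenever $j\ge2$ and $|\alpha|+j\le s$.

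The $s$-jets of the holonomy of the leaf $\{y=c=0\}$ lie in $\exp\mathfrak n$. Modulo commutators, the loops around the poles give the exponentials of non-zero multiples of the generators. So the holonomy is Zariski dense in $\exp\mathfrak n$. Comparing with a general leaf of $\F^{(s)}$, we get $h(s)\ge\binom{s-2+q}{q}$. Thus $\tau(\F)=q$, and $\ed(\F)=n$ since the general leaf is not algebraic. By Theorem \ref{THM:exact}, the general solution, as a function of $x$, of the initial value and of $c$, does not belong to $\Sc^+_{n-1}$.

This foliation is defined by a polynomial vector field of degree $n+2$. The same comparison of leaves, now in the total space of a family, shows that a very general polynomial vector field of degree at least $n+2$ also has type $n-1$; compare \cite{CD}.
\end{example}

\begin{example}[The first Painlev\'e equation]
Casale \cite{Casale08} proved that the Galois groupoid of the foliation defined on $\C^3$ by $y''=6y^2+x$ consists of all transformations preserving its transverse area form. Hence $h(s)=\binom{s+3}{2}-1$ and $\tau(\F)=2$. Since $h(1)-h(0)=3$, the Galois group of Bott's connection is $\SL_2$. So the conormal sheaf has no invariant line on any cover, and $\F$ is primitive. Therefore $\F$ has no non-constant first integral in $\Sc_2^+$.
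\end{example}

\section{Foliations of type zero}\label{S:zero}

We now prove Theorem \ref{THM:main}. We first show that the vector fields of the Galois algebra belong to $\Dc$, and then use them to integrate the foliation.

\subsection{Computing the symmetries}

\begin{lemma}\label{L:fields}
Assume that $\F$ has a complete system $f$ of $1$-reducible first integrals. Then $h(s)=h(s+1)=e$ for some $s$ and $e$. Moreover, on an open subset of a cover of $X$ there are infinitesimal symmetries $\xi^1,\dots,\xi^e$ of $\F$, killing $t$, with the following properties.
\begin{enumerate}
\item Their coefficients belong to $\Dc$.
\item They span a complex Lie algebra, and their $s$-jets are independent at every point.
\item Their prolongations kill $\C(P_{s+1}/\F^{(s+1)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proposition \ref{P:bound} gives $\tau(\F)=0$. So $\M$ has finite dimension $e$ over $\UU$, and $\M=\M^{\le s}$ for some $s$. By (\ref{E:solutions}) and Lemma \ref{L:duality}, $\mathfrak g$ has a basis $\xi^1,\dots,\xi^e$ over $\C$ whose $s$-jets are independent over $\UU$. Let $\Xi$ be the matrix whose columns are the coefficients of the $\xi^i$ in the basis $\partial/\partial y_b$. We can select $e$ rows among the derivatives of $\Xi$ forming an invertible matrix $Y$.

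Let $\varepsilon\in\LL$, and let $\delta\in\LL_f$ with $\rho(\delta)=\sum\xi_b\,\partial/\partial y_b$. Evaluating on $\UU_f$, we find
\[
\rho([\varepsilon,\delta])=\sum_b(\varepsilon\xi_b)\frac{\partial}{\partial y_b}.
\]
Thus $\varepsilon\Xi=\Xi\lambda(\varepsilon)$ and $\varepsilon Y=Y\lambda(\varepsilon)$ for a constant matrix $\lambda(\varepsilon)$. It follows that $\LL$ kills $(\partial_iY)Y^{-1}$ and $\Xi Y^{-1}$. On a cover, these matrices have entries in $K$. So $Y$ solves a linear system and the entries of $\Xi$ lie in $K(Y)$.

Let $\mathfrak b$ be a $1$-ideal such that $\mathfrak b^{(l)}$ kills $f$. If $\varepsilon\in\mathfrak b^{(l)}$, then $[\varepsilon,\delta]\in\mathfrak b^{(l)}$, so $\rho([\varepsilon,\delta])=0$. Hence $\mathfrak b^{(l)}$ kills $Y$. By Corollary \ref{C:Dfinite}, we can realize the $\xi^i$ as holomorphic vector fields satisfying (1).

The remaining properties hold for $\mathfrak g$, by construction and by Proposition \ref{P:growth}. They are expressed by differential equations and inequations over $K$. So they hold for the realization as well, after shrinking the open set.
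\end{proof}

\subsection{Proof of Theorem \ref{THM:main}}
By Propositions \ref{P:chain} and \ref{P:complete}, we may assume that $\F$ has a complete system of $1$-reducible first integrals. We must find a complete system in $\Dc$. Apply Lemma \ref{L:fields}, and work near a general point of $P_s$ above the open set it provides. Let $G$ be the local Lie group generated by the $\xi^i$.

Let $w$ be a transcendence basis of $\C(P_s/\F^{(s)})$. The group $G$ acts locally freely on the local leaf space of $\F^{(s)}$ and preserves $w$. Since $h(s)=\dim G$, its orbits are the fibers of $w$. Choose an algebraic local section $S\subset P_s$ of $w$. For a point $a\in P_s$, let $\bar a\in S$ be the point with $w(\bar a)=w(a)$. Let $\gamma(a)\in G$ be the element that carries the leaf through $\bar a$ to the leaf through $a$. Then $(w,\gamma)$ is a complete system of first integrals of $\F^{(s)}$.

Let $J(a)$ be the differential of the transformation $\gamma(a)$, from the normal space of $\F^{(s)}$ at $\bar a$ to the normal space at $a$. By Lemma \ref{L:parallel} and Lemma \ref{L:fields}(3), the group $G$ preserves an algebraic flat frame of the normal bundle. Therefore $J(a)$ is an algebraic function of $a$. This has two consequences.

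First, $J(a)$ sends $\xi^{(s)}(\bar a)$ to $(\Ad_{\gamma(a)}\xi)^{(s)}(a)$. So the entries of $\Ad_\gamma$ belong to $\Dc$.

Second, the form $\beta=d\gamma\cdot\gamma^{-1}$ vanishes on $T_{\F^{(s)}}$ and on $J(a)(T_{\bar a}S)$, and it satisfies $\beta(\xi^{(s)})=\xi$. These linear conditions determine $\beta$. So its coefficients belong to $\Dc$.

Let $\epsilon_1,\dots,\epsilon_r$ be a basis of a complement to the center of the Lie algebra of $G$, and write
\[
\gamma=\exp(z)\exp(b_1\epsilon_1)\cdots\exp(b_r\epsilon_r)
\]
with $z$ central. The map $b\mapsto\exp(b_1\ad\epsilon_1)\cdots\exp(b_r\ad\epsilon_r)$ is an immersion at the origin, and its entries belong to $\Dc$. Its value at $b(a)$ is $\Ad_{\gamma(a)}$. So the functions $b_i$ belong to $\Dc$, as implicit functions. Finally,
\[
dz=\beta-\sum_i\Ad_{\exp(b_1\epsilon_1)\cdots\exp(b_{i-1}\epsilon_{i-1})}(\epsilon_i)\,db_i ,
\]
so $z$ is obtained by quadratures. Thus $\Phi=(w,b,z)$ is a complete system of first integrals of $\F^{(s)}$ in $\Dc$.

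It remains to return to $X$. Let $\Sigma\subset P_s$ be the level set of $t$ through the base point. It is an algebraic transversal to $\F^{(s)}$. The point $\sigma(a)\in\Sigma$ on the leaf through $a$ is defined implicitly by $\Phi(\sigma(a))=\Phi(a)$, so $\sigma$ belongs to $\Dc$. The restriction of $y\circ\sigma$ to an algebraic local section of $P_s\to X$ is a complete system of first integrals of $\F$ in $\Dc$. \qed

\section{Codimension one foliations}\label{S:codim1}

The following lemma is part of the classification in \cite{Casale06}. We include a derivation from \cite{BP} that fits our definition of the type.

\begin{lemma}\label{L:Casale}
A codimension one foliation of type zero is transversely projective.
\end{lemma}
\begin{proof}
Take $P$ as in Lemma \ref{L:parallel}. The pull-back of $\F$ to a projective model of $P$ contains a transversely parallelizable foliation $\G$, whose leaves map locally isomorphically to those of $\F$. By \cite[Theorem 7.1]{BP}, this pull-back is transversely projective, or it is tangent to the Zariski closures of the general leaves of $\G$. In the first case $\F$ is transversely projective, because this property descends under dominant rational maps \cite{CLLPT}. In the second case the leaves of $\F$ are algebraic, so $\F$ has a rational first integral.
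\end{proof}

\subsection{Proof of Theorem \ref{THM:codim1}}
Each condition gives a first integral in $\Sc_k$. In case (1) it is Liouvillian. In case (2) it is a function of at most $k$ rational functions. In case (3) it is a M\"obius transform of an algebraic function, with coefficients that are functions on $B$.

Conversely, let $f\in\Sc_k$ be a non-constant first integral. If $\tau(\F)=1$, Theorem \ref{THM:exact} gives (2). Otherwise $\F$ is transversely projective by Lemma \ref{L:Casale}. This means that there is a flat traceless system $dY=AY$ of rank two whose Riccati foliation on $X\times\mathbb P^1$ restricts to $\F$ on the section $(0:1)$. For a fundamental matrix $Y\in\SL_2(\UU)$, the quotient $\phi=Y_{11}/Y_{12}$ is a non-constant first integral of $\F$.

If the Galois group has solvable identity component, then $\phi$ is Liouvillian. In that case $\F$ is transversely affine \cite{Singer,Casale06}.

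Otherwise $\lambda(\LL)=\mathfrak{sl}_2$. By Proposition \ref{P:chain}, there is a $k$-ideal $\mathfrak b$ such that $\mathfrak b^{(l)}$ kills $f$. Since $k\ge1$, we may assume that $\mathfrak b\subset\LL_f$. Then $\mathfrak b^{(l)}$ kills all of $\UU_f$, and in particular $\phi$. Hence $\lambda(\mathfrak b^{(l)})\ne\mathfrak{sl}_2$. Proposition \ref{P:linear} provides, on a cover, a matrix $H$ and a dominant map $\pi$ to a variety $B$ of dimension at most $k$. The map $(\pi,H^{-1}\cdot(0:1))$ to $B\times\mathbb P^1$ satisfies (3). \qed

\begin{example}[The van der Pol equation]
Consider $\dot x=y$, $\dot y=\mu(1-x^2)y-x$ with $0<\mu<2$. By \cite{Odani}, it has no invariant algebraic curve in $\C^2$. The poles of a transverse projective structure are invariant, so such a structure would be regular on the simply connected set $\C^2-\{0\}$. Its developing map would extend to a meromorphic first integral near the origin. This is impossible, because the quotient of the eigenvalues there is not real. By Lemma \ref{L:Casale} and Theorem \ref{THM:bound}, the equation has no non-constant first integral in $\Sc_1^+$.
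\end{example}

\begin{example}[Hilbert modular foliations]
Let $\F$ be a tautological codimension one foliation on a Hilbert modular variety $\mathbb H^n/\Gamma$, with $n\ge2$ and $\Gamma$ torsion-free. Its projective structure has faithful and Zariski dense monodromy. This monodromy is infinite on every algebraic curve, since an algebraic curve admits no non-constant holomorphic map to $\mathbb H^n$. So the conclusion of Proposition \ref{P:linear} fails for $k<n$. The proof above then shows that $\F$ has no non-constant first integral in $\Sc_{n-1}$. Thus the number of variables needed to integrate a codimension one foliation is unbounded.
\end{example}

\end{document}
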